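\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=72pt,bottom=96pt,left=72pt,right=72pt]{geometry}

\numberwithin{equation}{section}

\def\End{\mathrm{End}}
\def\Id{\mathrm{Id}}
\def\Ric{\mathrm{Ric}}
\def\scal{\mathrm{scal}}
\def\Sp{\mathrm{Sp}}
\def\Sym{\mathrm{Sym}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}

\title[Stability of negative quaternion-K\"ahler manifolds]{On an elementary proof of stability for negative quaternion-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kr\"oncke and Semmelmann that quaternion-K\"ahler metrics of negative scalar curvature are stable, and hence scalar curvature rigid. The holonomy condition is a linear equation for the curvature tensor. Integrating this equation by parts yields the inequality needed for stability. No representation theory, Hodge Laplacian or spinors are used.
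\vskip10pt
\noindent 2020 {\it Mathematics Subject Classification}: 53C25, 53C26, 58J50.

\noindent {\it Keywords}: Einstein operator, quaternion-K\"ahler manifolds, Bochner technique
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stable Einstein metrics}
Consider a Riemannian manifold $(M,g)$ with $\Ric=\lambda g$ for a constant $\lambda$. We assume neither compactness nor completeness. Symmetric $2$-tensors are regarded as self-adjoint endomorphisms of $TM$. Throughout, $\{e_i\}$ is a local orthonormal frame, repeated frame indices are summed, and $R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}$, so that $\Ric(X)=R_{X,e_j}e_j$. We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for pointwise products and norms, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those of $L^2$.

A symmetric $2$-tensor $h$ is a \emph{tt-tensor} if its trace and its divergence $\delta h=-(\nabla_{e_i}h)e_i$ both vanish. In these directions, the second variation of the total scalar curvature is governed by the \emph{Einstein operator}
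\[
\Delta_E=\nabla^*\nabla-2\mathring R,\qquad (\mathring Rh)X=R_{X,e_j}he_j .
\]

\begin{Definition}
The metric $g$ is \emph{stable} if, for some $c>0$, every compactly supported tt-tensor $h$ satisfies $(\Delta_Eh,h)\geq c\|h\|^2$.
\end{Definition}

For compact $M$, this says that $\Delta_E$ has only positive eigenvalues on tt-tensors.

\subsection{Rigidity of stable metrics}
Following Dahl and Kr\"oncke \cite{DK}, we say that $g$ is \emph{scalar curvature rigid} if the following holds for all metrics $\tilde g$ near $g$: whenever $\tilde g$ agrees with $g$ outside a compact set, gives this set the same volume as $g$ does, and satisfies $\scal_{\tilde g}\geq\scal_g$, we have $\scal_{\tilde g}=\scal_g$. On a compact manifold, $g$ is \emph{non-deformable} if it is isolated among Einstein metrics modulo scaling and diffeomorphisms. Stability implies both properties, by general results which do not involve holonomy.

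\begin{Theorem}[\cite{DK,Koi78}]\label{thm:general}
Let $(M,g)$ be a stable Einstein manifold with $\lambda\leq0$. Then $g$ is scalar curvature rigid. If $M$ is compact, $g$ is also non-deformable.
\end{Theorem}

For the first assertion, see \cite[Thm.~1.4 and Rem.~1.6]{DK} in the compact case, where the integrability hypothesis is empty for a stable metric, and \cite[Thm.~1.9 and Rem.~1.10]{DK} in the open case. For the second, see \cite{Koi78} or \cite[Ch.~12]{Besse}. We use these results exactly as \cite{KS} does, namely to pass from stability to rigidity.

\subsection{Quaternion-K\"ahler manifolds}
Special holonomy often forces $\Delta_E$ to be nonnegative. This happens in the presence of a parallel spinor \cite{Wang,DWW05} and for K\"ahler-Einstein metrics with $\lambda<0$ \cite{Koi83,DWW07}. We are concerned with \emph{quaternion-K\"ahler} manifolds, which have dimension $4n$ with $n\geq2$ and holonomy contained in $\Sp(1)\cdot\Sp(n)$. They are always Einstein \cite[Ch.~14]{Besse}. Kr\"oncke and Semmelmann proved the following.

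\begin{Theorem}[{\cite[Thm.~1.11]{KS}}]\label{thm:main}
Let $(M,g)$ be a quaternion-K\"ahler manifold with Einstein constant $\lambda<0$. Then
\begin{equation}\label{eq:main}
(\Delta_Eh,h)\geq-2\lambda\|h\|^2
\end{equation}
for all compactly supported tt-tensors $h$. Consequently, $g$ is stable and scalar curvature rigid, and it is non-deformable when $M$ is compact.
\end{Theorem}

Their proof decomposes $\Sym^2T^*M$ under $\Sp(1)\cdot\Sp(n)$ and locates each summand in $\Lambda^4T^*M$. The Weitzenb\"ock formula on $4$-forms and the naturality of the standard Laplace operator then identify $\Delta_E+2\lambda$ with a restriction of the Hodge Laplacian. Later, Artacho \cite{Art} used twisted pure spinors to show $\Delta_E\geq0$ for compact $M$ and $n\geq3$.

The proof given here works with $\nabla h$ alone. Let $S$ and $A$ be the symmetric and the skew-symmetric part of $(X,Y)\mapsto(\nabla_Xh)Y$. By a formula of Koiso \cite{Koi78}, the estimate \eqref{eq:main} is equivalent to
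\begin{equation}\label{eq:SA}
\|S\|^2\leq3\|A\|^2 .
\end{equation}
In Section \ref{sec:stability}, we obtain both Koiso's formula and \eqref{eq:SA} from one rule for integration by parts. The tensor $h$ is neither decomposed nor mapped into another bundle.

Integrating by parts against a parallel tensor which annihilates the curvature is an old idea. It goes back to Matsushima \cite{Mat} and underlies the superrigidity theorems of Corlette \cite{Cor} and Mok, Siu and Yeung \cite{MSY}. Weitzenb\"ock formulas for reduced holonomy are treated systematically by Semmelmann and Weingart \cite{SW} and, in the quaternion-K\"ahler case, by Homma \cite{Hom}. In particular, the analogue of our identity \eqref{eq:identity} for ordinary $1$-forms is a linear combination of Homma's formulas, compare \cite[Sec.~3.1]{HS}. The point of this note is that the identity has a direct derivation for $TM$-valued $1$-forms, and that it alone gives \eqref{eq:SA}.

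\section{Stability in negative scalar curvature}\label{sec:stability}

\subsection{Integration by parts}
Let $(M,g)$ be Einstein and let $h$ be a compactly supported symmetric $2$-tensor. Put $B(X,Y)=(\nabla_Xh)Y$ and write $B=S+A$ as above, so that $|\nabla h|^2=|S|^2+|A|^2$. We compare the two $4$-tensors
\begin{align*}
U(X,Y,Z,W)&=\la[R_{X,Y},h]W,hZ\ra,\\
V(X,Y,Z,W)&=\la B(X,W),B(Y,Z)\ra-\la B(Y,W),B(X,Z)\ra .
\end{align*}

\begin{Lemma}\label{lem:parts}
For every parallel $4$-tensor $T$, we have $(U,T)=(V,T)$.
\end{Lemma}

\begin{proof}
Set $\theta(Y,Z,W)=\la B(Y,W),hZ\ra$. Since $\nabla^2_{X,Y}h-\nabla^2_{Y,X}h=[R_{X,Y},h]$, the product rule gives
\[
(U-V)(X,Y,Z,W)=(\nabla_X\theta)(Y,Z,W)-(\nabla_Y\theta)(X,Z,W).
\]
As $T$ is parallel, $\la U-V,T\ra$ is the divergence of a compactly supported vector field.
\end{proof}

\begin{Corollary}[Koiso]\label{cor:koiso}
We have $(\Delta_Eh,h)+2\lambda\|h\|^2=3\|A\|^2-\|S\|^2+2\|\delta h\|^2$.
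\end{Corollary}

\begin{proof}
By the definitions, $U(e_i,e_j,e_i,e_j)=\la\mathring Rh,h\ra-\lambda|h|^2$ and
\begin{equation}\label{eq:V1}
V(e_i,e_j,e_i,e_j)=|S|^2-|A|^2-|\delta h|^2 .
\end{equation}
These two functions have the same integral by Lemma \ref{lem:parts}. Solve for $(\mathring Rh,h)$ and substitute into $(\Delta_Eh,h)=\|S\|^2+\|A\|^2-2(\mathring Rh,h)$.
\end{proof}

\subsection{The holonomy condition}
From now on, $(M^{4n},g)$ is quaternion-K\"ahler. Thus $\End(TM)$ has a parallel subbundle which is locally spanned by orthogonal almost complex structures $J_1,J_2,J_3$ with $J_1J_2=-J_2J_1=J_3$. The individual $J_a$ need not be parallel. However, $\sum_aJ_a\otimes J_a$ is globally defined and parallel, being a constant multiple of the orthogonal projection onto this subbundle. The curvature endomorphisms $R_{Z,W}$ lie in $\mathfrak{sp}(1)\oplus\mathfrak{sp}(n)$, which is spanned by the $J_a$ and by the skew-symmetric endomorphisms commuting with all $J_a$. We write this condition as an equation.

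\begin{Lemma}\label{lem:curvature}
For all tangent vectors $X,Y$,
\[
3R_{X,Y}-\sum_aR_{J_aX,J_aY}=\frac1n\sum_a\la J_aX,Y\ra\,R_{e_k,J_ae_k}.
\]
\end{Lemma}

\begin{proof}
Because $\la R_{X,Y}Z,W\ra=\la R_{Z,W}X,Y\ra$, it suffices to check that
\[
3\la FX,Y\ra-\sum_a\la FJ_aX,J_aY\ra=\frac1n\sum_a\la J_aX,Y\ra\la Fe_k,J_ae_k\ra
\]
for $F\in\mathfrak{sp}(1)\oplus\mathfrak{sp}(n)$. For $F=J_b$, both sides equal $4\la J_bX,Y\ra$. If $F$ commutes with all $J_a$, the left side vanishes. So does the right side: conjugation by $J_b$, $b\neq a$, fixes $F$ and changes the sign of $J_a$, so $F$ is orthogonal to $J_a$.
\end{proof}

For a $TM$-valued bilinear form $\beta$, define $(C\beta)(X,Y)=\sum_a\beta(J_aX,J_aY)$. The operator $C$ preserves symmetry and skew-symmetry. The three maps $\beta\mapsto\beta(J_a\cdot,J_a\cdot)$ and the identity form a group of isometries. Their mean $P=\frac14(\Id+C)$ is therefore an orthogonal projection, and so
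\begin{equation}\label{eq:C}
-|\beta|^2\leq\la C\beta,\beta\ra\leq3|\beta|^2 .
\end{equation}

\begin{Proposition}\label{prop:SA}
If $\delta h=0$, then $\|S\|^2\leq3\|A\|^2$.
\end{Proposition}

\begin{proof}
Lemma \ref{lem:curvature} with $X=e_i$ and $Y=e_j$ shows that
\[
3\,U(e_i,e_j,e_i,e_j)-\sum_aU(J_ae_i,J_ae_j,e_i,e_j)-\frac1n\sum_aU(e_k,J_ae_k,e_i,J_ae_i)=0 .
\]
The left side is the product of $U$ with a parallel tensor, built from $g$ and $\sum_aJ_a\otimes J_a$. By Lemma \ref{lem:parts}, the same expression in $V$ has integral zero. Its first term is given by \eqref{eq:V1}. With $D=\sum_a|B(J_ae_i,e_i)|^2\geq0$, where the sum over $i$ is taken inside the norm, the other two are
\begin{align*}
\sum_aV(J_ae_i,J_ae_j,e_i,e_j)&=\sum_a\la B(J_ae_i,e_j),B(J_ae_j,e_i)\ra-D\\
&=-\la CS,S\ra+\la CA,A\ra-D,\\
\sum_aV(e_k,J_ae_k,e_i,J_ae_i)&=\sum_a\la B(e_k,J_ae_i),B(J_ae_k,e_i)\ra-\la CB,B\ra\\
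&=-2\la CS,S\ra-2\la CA,A\ra .
\end{align*}
Here we replaced the frame $\{e_i\}$ by $\{J_ae_i\}$ in the first computation, and $\{e_k\}$ by $\{J_ae_k\}$ in the second. Collecting terms, we find
\begin{equation}\label{eq:identity}
3\|S\|^2+\Big(1+\frac2n\Big)(CS,S)+\int_MD
=3\|A\|^2+\Big(1-\frac2n\Big)(CA,A)+3\|\delta h\|^2 .
\end{equation}
Now use $\delta h=0$ and $n\geq2$. By \eqref{eq:C}, the left side is at least $2(1-\frac1n)\|S\|^2$ and the right side is at most $6(1-\frac1n)\|A\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a compactly supported tt-tensor $h$, Corollary \ref{cor:koiso} and Proposition \ref{prop:SA} give
\[
(\Delta_Eh,h)=3\|A\|^2-\|S\|^2-2\lambda\|h\|^2\geq-2\lambda\|h\|^2 .
\]
Since $\lambda<0$, the metric is stable. The two rigidity statements follow from Theorem \ref{thm:general}.
\end{proof}

\begin{Remark}
Like the argument of \cite{KS}, this one gives \eqref{eq:main} for all compactly supported symmetric $2$-tensors. Indeed, \eqref{eq:identity} was derived without any assumption on the trace or the divergence. Since $(PS)(e_i,e_i)=-\delta h$, the Cauchy-Schwarz inequality yields
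\[
\la CS,S\ra=4|PS|^2-|S|^2\geq\tfrac1n|\delta h|^2-|S|^2 .
\]
With this lower bound, \eqref{eq:identity} gives $\|S\|^2\leq3\|A\|^2+(\frac32+\frac1n)\|\delta h\|^2$. As $\frac32+\frac1n\leq2$, Corollary \ref{cor:koiso} again implies \eqref{eq:main}.
\end{Remark}

\end{document}
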